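\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ehk}{e_{HK}}

\title{An elementary proof of the Blickle--Enescu bound for Hilbert--Kunz multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blickle and Enescu proved that a non-regular, formally unmixed local ring of characteristic $p$, dimension $d$ and multiplicity $e$ has Hilbert--Kunz multiplicity greater than $1+1/(p^d\min\{e,d!\})$. We give a short proof from textbook commutative algebra. One rank count over a Noether normalization replaces tight closure and the Goto--Nakamura theorem. A separate argument improves the denominator to $p^d+\min\{e,d!\}-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\ge1$. Let $e$ be its Hilbert--Samuel multiplicity, let $\lambda$ denote length, and let $q$ range over the powers of $p$. Put
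\[
\ell_q=\lambda(R/\m^{[q]}),\qquad h=\ehk(R)=\lim_{q\to\infty}\ell_q/q^d .
\]
The limit exists by \cite{Mo}. We call $R$ \emph{unmixed} if $\dim R/P=d$ for every associated prime $P$, and \emph{formally unmixed} if its completion is unmixed. An unmixed local homomorphic image of a Cohen--Macaulay ring is formally unmixed (\cite[Theorem 2.1.15]{BH} and \cite[Theorem 23.2]{Mat}). So the following statement contains the main theorem of Blickle and Enescu \cite[Theorem 2.7]{BE} at full strength.

\begin{ThmA}
If $R$ is formally unmixed and not regular, then
\[
\ehk(R)>1+\max\Bigl\{\frac1{p^d\,d!},\ \frac1{p^d\,e}\Bigr\}.
\]
\end{ThmA}

\subsection*{Previous work}
Watanabe and Yoshida \cite{WY} proved that $h>1$ under these hypotheses. Huneke and Yao \cite{HY} gave a shorter proof without tight closure. Their argument chooses an ideal by Chevalley's lemma and gives no uniform bound.

The simplest proof of Theorem A that I know of is the original one. It is brief, but it rests on four substantial results:
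\begin{enumerate}
\item the theorem of Goto and Nakamura \cite{GN}, including its equality case, comparing $e(I)$ with the colength of the tight closure $I^*$ of a parameter ideal (see \cite{CE} for another proof and \cite[Theorem 9]{MQS} for a version with limit closure);
\item the equality $\ehk(I)=\ehk(I^*)$ of Hochster and Huneke \cite{HH};
\item Kunz's theorem \cite{Ku} that $\ell_p>p^d$ when $R$ is not regular;
\item Hanes's strict inequality $h>e/d!$ for $d\ge2$ \cite{Ha}.
\end{enumerate}
The first two handle the main difficulty, which is that $R$ need not be Cohen--Macaulay.

Bounds independent of $p$ were found by Aberbach and Enescu \cite{AE1,AE2} and by Celikbas, Dao, Huneke and Zhang \cite{CDHZ}. The last paper gives in particular $h\ge 1+1/(d!\,d^d)$. These proofs start from the Blickle--Enescu reduction to the Cohen--Macaulay case, so they also depend on (1).

\subsection*{What is new}
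Our proof of Theorem A assumes none of (1)--(4). It uses no closure operation and no lemma from \cite{BE}. We ask whether $R$ is free over a Noether normalization, and in each case read off an inequality from a minimal set of generators of the Frobenius pushforward of $R$.

The new step is Case 1 in Section 3, a rank count which replaces (1) and (2). The length count in Case 2 is that of \cite{BE}, which goes back to \cite{WY} and to Hanes (see \cite[Lemma 2.1]{HY}); here it becomes a single surjection. Only an easy case of (3) is needed, and we prove it in a few lines by a variant of the argument in \cite[Theorem 2.1]{Hu}. Result (4) is unnecessary because $e$ is an integer.

The proof of Theorem A is complete at the end of Section 3. Section 4 proves the following sharper bound, which to my knowledge is also new.

\begin{ThmB}
If $R$ is formally unmixed and not regular, then
\[
\ehk(R)\ge 1+\frac1{p^d+\min\{e,d!\}-1}.
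\]
\end{ThmB}

For $d\ge2$ this improves Theorem A. It also exceeds $1+1/(d!\,d^d)$ whenever $p\le d$.

\section{The standard set-up}

We use the Cohen structure theorem \cite[\S\S28--29]{Mat} and basic multiplicity theory \cite[\S14]{Mat}. Suppose a local ring $S$ is a module-finite extension of a power series ring $A$ over a field. Then $\dim S/P=\dim A/(P\cap A)$ for every prime $P$. Hence $S$ is unmixed if and only if it is torsion-free over $A$.

\emph{We may assume that $R$ is complete and unmixed, with algebraically closed residue field $k$.} Indeed, $\widehat R$ is finite and torsion-free over $k_0[[y]]$, where $k_0$ is a coefficient field and $y$ is a system of parameters. Let $k$ be the algebraic closure of $k_0$ and put $R'=\widehat R\otimes_{k_0[[y]]}k[[y]]$. By flat base change, $R'$ embeds in a finite free $k[[y]]$-module, so it is unmixed. The map $R\to R'$ is flat and local with $R'/\m R'=k$, so it preserves colengths of $\m$-primary ideals. It therefore preserves $d$, $e$, every $\ell_q$, and the embedding dimension.

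Since $k$ is infinite, $\m$ has a reduction $I=(x_1,\dots,x_d)$. Put
\[
A=k[[x_1,\dots,x_d]]\subseteq R,\qquad \n=(x_1,\dots,x_d)A .
\]
Then \emph{$R$ is a finite torsion-free $A$-module of rank $e(I)=e$.}

For a module $M$ over $R$ or $A$, let $F_qM$ be the group $M$ with each scalar $r$ acting as $r^q$. The functor $F_q$ is exact, and $J\cdot F_qM=F_q(J^{[q]}M)$ for every ideal $J$. Since $k$ is perfect, $F_q$ preserves length, and $F_qA$ is $A$-free of rank $q^d$, with basis the monomials whose exponents are all less than $q$. In particular $F_qR$ is finitely generated. As $F_qR/\m F_qR$ has length $\ell_q$, Nakayama's lemma gives an $R$-linear surjection
\[
\pi_q\colon R^{\ell_q}\twoheadrightarrow F_qR .
\]

\section{Proof of Theorem A}

\subsection*{Case 1: $R$ is not free over $A$}
Write $R\cong A^a\oplus N$ as an $A$-module, with $a$ as large as possible. Since $N$ is nonzero and torsion-free, $a\le e-1$. Every $A$-linear map $N\to A$ has image in $\n$, since otherwise it would be surjective and split.

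Embed $R$ in $A^e$. The cokernel $C$ is torsion, so $\dim C<d$. Applying $F_q$ and composing with $\pi_q$ gives an exact sequence of $A$-modules
\[
(A^a\oplus N)^{\ell_q}\longrightarrow A^{eq^d}\longrightarrow F_qC\longrightarrow0 .
\]
Reduce modulo $\n$. Every copy of $N$ maps to zero, so
\[
eq^d\le a\,\ell_q+\lambda(C/\n^{[q]}C).
\]
The last term is $O(q^{d-1})$, because $\n^{dq}\subseteq\n^{[q]}$ and $\dim C<d$. Dividing by $q^d$ and letting $q\to\infty$ gives
\begin{equation}\label{one}
e\le(e-1)\,h .
\end{equation}

\subsection*{Case 2: $R$ is free over $A$}
Now $F_qR$ is $A$-free of rank $eq^d$, and $\lambda(R/I^{[q]})=eq^d$. We first check Kunz's inequality
\begin{equation}\label{kunz}
\ell_p\ge p^d+1 .
\end{equation}
The map $\pi_p$ is a surjection from a free $A$-module of rank $e\ell_p$ onto one of rank $ep^d$. If $\ell_p\le p^d$, it must be an isomorphism. Then $F_pR$ is $R$-free, and by iteration so is every $F_qR$. The Koszul complex on the regular sequence $x_1,\dots,x_d$ resolves $R/I$, and applying $F_q$ to it gives a finite $R$-free resolution of $F_q(R/I)$. For large $q$ this nonzero module is killed by $\m$. So $k$ has finite projective dimension, and $R$ is regular by Serre's theorem \cite[\S19]{Mat}. This contradiction proves \eqref{kunz}.

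For every $q$, the map $\pi_q$ induces a surjection
\[
(\m^{[p]}/I^{[p]})^{\ell_q}\twoheadrightarrow
\m^{[p]}F_qR\big/I^{[p]}F_qR=F_q\bigl(\m^{[pq]}/I^{[pq]}\bigr).
\]
Comparing lengths gives $(ep^d-\ell_p)\,\ell_q\ge e(pq)^d-\ell_{pq}$. Divide by $q^d$ and let $q\to\infty$ to get $(ep^d-\ell_p)h\ge ep^d-p^dh$. By \eqref{kunz},
\begin{equation}\label{two}
ep^d\le(ep^d-1)\,h .
\end{equation}

\subsection*{Conclusion}
Either \eqref{one} or \eqref{two} holds, and each implies
\[
h\ge1+\frac1{p^de-1}>1+\frac1{p^de}.
\]
This proves the theorem if $e\le d!$. If $e>d!$, then the inclusion $\m^{[q]}\subseteq\m^q$ gives
\begin{equation}\label{large}
h\ge\frac e{d!}\ge1+\frac1{d!}>1+\frac1{p^d\,d!},
\end{equation}
which proves it in that case too. \qed

\section{Proof of Theorem B}

Keep the set-up of Section 2. We use one further result, \cite[Corollary 3.3]{AE1}: \emph{a Cohen--Macaulay local ring of characteristic $p$, multiplicity $e$ and type $t$ has $\ehk\ge e/(e-t+1)$.} We combine it with two estimates for the number of free summands of $F_qR$. The first is essentially a case of \cite[Theorem 1.2]{CDHZ}. The second is a quantitative form of an idea used for strongly $F$-regular rings by Polstra and Smirnov \cite{PS}. We prove both.

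By \eqref{large}, it suffices to show that $h\ge1+1/(p^d+e-1)$. We have $e\ge2$: if $e=1$, then \eqref{one} fails, so $R$ is $A$-free of rank one and $R=A$ is regular. We may assume that $h<1+1/(e-1)$. Then \eqref{one} fails, so $R$ is free over $A$. Hence $R$ is Cohen--Macaulay and \eqref{kunz} holds. The quoted result forces $t=1$, so $R$ is Gorenstein.

Write $F_qR\cong R^b\oplus M$, where $M$ has no nonzero free $R$-summand. Then $M$ has $\ell_q-b$ minimal generators over $R$, and it is $A$-free of rank $e(q^d-b)$.

\emph{A lower bound for $b$.} Choose a surjection $R^n\to\operatorname{Hom}_R(M,R)$ and dualize it. Duality for maximal Cohen--Macaulay modules over a Gorenstein ring \cite[Theorem 3.3.10]{BH} gives an exact sequence
\[
0\to M\to R^n\to M'\to0
\]
in which $M'$ is maximal Cohen--Macaulay or zero, hence $A$-free. The sequence therefore stays exact modulo $I$. Since $M$ has no free summand, its image lies in $\m R^n$. Thus $M/IM$ embeds in a direct sum of copies of $\m/I$, and so it is killed by the ideal $I:\m$, which has colength $e-1$. Hence
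\[
e(q^d-b)=\lambda(M/IM)\le(e-1)(\ell_q-b),
\]
that is,
\begin{equation}\label{lower}
b\ge eq^d-(e-1)\ell_q .
\end{equation}

\emph{An upper bound for $b$.} We have $F_{pq}R\cong(F_pR)^b\oplus F_pM$. The module $F_pM$ has $A$-rank $ep^d(q^d-b)$, so it needs at least $p^d(q^d-b)$ generators over $R$. Counting generators and using \eqref{kunz}, we get
\begin{equation}\label{upper}
\ell_{pq}\ge b(p^d+1)+p^d(q^d-b)=(pq)^d+b .
\end{equation}

Combine \eqref{lower} and \eqref{upper}, divide by $q^d$, and let $q\to\infty$:
\[
p^d(h-1)\ge e-(e-1)h=1-(e-1)(h-1).
\]
Therefore $(p^d+e-1)(h-1)\ge1$. \qed

\noindent{\footnotesize Where an arXiv version is listed, theorem numbers refer to that version.}

\end{document}
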